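\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill\rule{4pt}{8pt}\par\vspace{\baselineskip}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{co}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}

\def\ot{\otimes}
\def\ra{\rightarrow}
\def\al{\alpha}
\def\eps{\varepsilon}
\def\ph{\varphi}

\begin{document}
\title{Symmetry of Hopf Algebras as Coalgebras:\\ A Proof from the Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Casta\~no Iglesias, D\u{a}sc\u{a}lescu and N\u{a}st\u{a}sescu showed that a
Hopf algebra $H$, of any dimension, is symmetric as a coalgebra exactly when
it is unimodular and the square of its antipode is conjugation by a unit of
$H^*$. We give a short proof which needs only linear algebra and the basic
properties of the antipode. It uses no rational modules, no Nakayama
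automorphism, and no theorem about integrals. It also yields a formula for
the unit, and all the symmetric non-degenerate balanced forms on $H$.
\end{abstract}

\section{Introduction and Preliminaries}

Larson and Sweedler \cite{ls} used integrals to show that finite dimensional
Hopf algebras are Frobenius. Oberst and Schneider \cite{os} found that the
symmetric ones are the unimodular ones for which $S^2$ is inner; see also
\cite{hum}. In infinite dimension the Frobenius property is replaced by Lin's
co-Frobenius property of the underlying coalgebra \cite{lin}. The matching
notion of a symmetric coalgebra is due to Casta\~no Iglesias,
D\u{a}sc\u{a}lescu and N\u{a}st\u{a}sescu \cite{cdn}. Their paper culminates
in a description of the Hopf algebras that are symmetric as coalgebras
\cite[Theorem 7.1]{cdn}, which contains the Oberst--Schneider theorem. Our
purpose is to prove this description by elementary means.

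The proof in \cite{cdn} identifies a co-Frobenius coalgebra $C$ with the
rational part of $C^*$, through the structure theory of semiperfect
coalgebras. It then makes $C$ a ring with local units, constructs a Nakayama
automorphism, and shows that $C$ is symmetric precisely when this
automorphism is inner. To reach Hopf algebras it quotes three facts about a
non-zero integral $t$: that $t$ is unique up to a scalar \cite{sul}, that
$t\circ S=t$ in the unimodular case, and that the form $t(xS(y))$ is
non-degenerate on both sides \cite{lin}, \cite{doi}. Later, Shibata and
Shimizu \cite{ss}, \cite{shi} characterized symmetric coalgebras by the
triviality of a Nakayama functor, and computed this functor for Frobenius
tensor categories. This places the criterion in a much wider setting, again
on the basis of the theory of semiperfect coalgebras. Iovanov and Raianu
\cite{ir} shortened the proofs of the main facts on integrals, starting from
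the rational part of $H^*$ and the fundamental theorem of Hopf modules. The
proof below uses none of these results, and we know of no earlier proof in
arbitrary dimension that avoids this machinery.\\

In Section 2 we start from an injective bimodule map $\al:C\ra C^*$. One
application of the counit shows that its bilinear form is symmetric, and it
follows that every left module map $C\ra C^*$ has the form
$y\mapsto\al(y\cdot u)$. In Section 3 we apply this to the map attached to
an integral. The resulting $u$ intertwines $S^2$ with the identity. An
explicit formula gives a right inverse of $u$, and the intertwining relation
turns it into a left inverse.

Several ingredients are borrowed. Lemma \ref{integral} is classical: the map
in it goes back to \cite{ls} and \cite{sw}, and the computations are those
behind the Hopf module structure on the rational dual (see
\cite[Chapter 5]{dnr}). Replacing $\eps$ by an element of a dense ideal, as
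in Lemma \ref{factor}, is a standard device for semiperfect coalgebras. The
identity $\al(x)\cdot y=x\cdot\al(y)$, the description of the comodule
endomorphisms of $C$, the fact that $\al(1)$ is an integral, and the twisting
by a unit in the converse implication all appear in \cite{cdn}. Our
contribution is the direct comparison with $\al$, together with the explicit
inversion of $u$, which makes the rest of the theory unnecessary.\\

Throughout, $k$ is an arbitrary field. For a coalgebra $C$, the algebra $C^*$
has product $(fg)(x)=\sum f(x_1)g(x_2)$ and identity $\eps$. It acts on $C$
by $f\cdot x=\sum f(x_2)x_1$ and $x\cdot f=\sum f(x_1)x_2$. Thus $C$ is a
$(C^*,C^*)$-bimodule, and
$$(fg)(x)=f(g\cdot x)=g(x\cdot f),\qquad
\eps(f\cdot x)=\eps(x\cdot f)=f(x).$$
As in \cite{cdn}, $C$ is {\it symmetric} if there is an injective morphism of
$(C^*,C^*)$-bimodules $\al:C\ra C^*$. We call such an $\al$ a
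{\it symmetrizing map}. A bilinear form $B$ on $C$ is {\it balanced} if
$B(x\cdot f,y)=B(x,f\cdot y)$ for all $x,y\in C$, $f\in C^*$.

Let $H$ be a Hopf algebra. Its antipode $S$ is an anti-morphism of algebras
and of coalgebras; we do not assume that it is bijective. An element
$t\in H^*$ is a {\it left integral} if $ft=f(1)t$ for all $f\in H^*$, that
is, $\sum t(x_2)x_1=t(x)1$ for all $x\in H$. It is a {\it right integral} if
$tf=f(1)t$ for all $f$, that is, $\sum t(x_1)x_2=t(x)1$ for all $x$. We call
$H$ {\it unimodular} if its spaces of left and of right integrals are equal
and non-zero.

\section{Maps into the dual of a symmetric coalgebra}

\begin{lemma}\label{factor}
Let $\al:C\ra C^*$ be a symmetrizing map.\\
(i) $\al(x)(y)=\al(y)(x)$ for all $x,y\in C$.\\
(ii) If $\ph:C\ra C^*$ is a morphism of left $C^*$-modules, then there is
$u\in C^*$ such that $\ph(y)=\al(y\cdot u)$ for all $y\in C$.
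\end{lemma}
{\bf Proof:} (i) We have
$\al(\al(x)\cdot y)=\al(x)\al(y)=\al(x\cdot\al(y))$. Hence
$\al(x)\cdot y=x\cdot\al(y)$, and we apply $\eps$.

(ii) Let $y\in C$, and take a finite dimensional subspace $V$ with
$\Delta(y)\in C\ot V$. By (i) and the injectivity of $\al$, no non-zero
element of $V$ is killed by all the $\al(x)$. So their restrictions fill
$V^*$, and some $\al(x)$ agrees with $\eps$ on $V$. Then $y=\al(x)\cdot y$,
and
$$\ph(y)=\al(x)\ph(y)=\al(x\cdot\ph(y))\in\al(C).$$
Therefore $\ph=\al\circ g$ for a morphism of left $C^*$-modules $g:C\ra C$.
Put $u=\eps\circ g$. For every $f\in C^*$ we get
$f(g(y))=\eps(f\cdot g(y))=u(f\cdot y)=f(y\cdot u)$, so $g(y)=y\cdot u$. \qed

Part (i) also recovers the description of symmetric coalgebras by forms in
\cite[Theorem 3.3]{cdn}. We need it only for Corollary \ref{allforms}.

\begin{co}\label{forms}
The formula $B(x,y)=\al(y)(x)$ is a bijection between the symmetrizing maps
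of $C$ and the symmetric non-degenerate balanced forms on $C$.
\end{co}
{\bf Proof:} Since $(f\al(y))(x)=B(x\cdot f,y)$, the map $\al$ is left
$C^*$-linear if and only if $B$ is balanced. If $\al$ is symmetrizing, then
$B$ is symmetric by Lemma \ref{factor}(i), and so it is non-degenerate.
Conversely, if $B$ has the three properties, then $\al$ is injective and
$$\al(y\cdot f)(x)=B(y\cdot f,x)=B(y,f\cdot x)=\al(y)(f\cdot x)
=(\al(y)f)(x).$$ \qed

\section{Hopf algebras with symmetric underlying coalgebra}

Let $H$ be a Hopf algebra. For $f,t\in H^*$ write $\bar f=f\circ S^2$, and
define
$$\ph_t:H\ra H^*,\qquad \ph_t(y)(x)=t(xS(y)).$$

\begin{lemma}\label{integral}
Let $t,f\in H^*$ and $a,y\in H$.\\
(i) If $t$ is a left integral, then $f\ph_t(y)=\ph_t(f\cdot y)$.\\
(ii) If $t$ is a right integral, then $\ph_t(y)f=\ph_t(y\cdot\bar f)$.\\
(iii) $\sum\ph_t(y_1)(aS^2(y_2))=t(a)\eps(y)$.\\
(iv) If $t$ is a non-zero left integral, then $\ph_t$ is injective.
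\end{lemma}
{\bf Proof:} Recall that $\Delta(xS(y))=\sum x_1S(y_2)\ot x_2S(y_1)$. If $t$
is a left integral, then
$$\sum t(xS(y_1))\,y_2=\sum t(x_2S(y_1))\,x_1S(y_2)y_3
=\sum t(x_2S(y))\,x_1.$$
If $t$ is a right integral, then
$$\sum t(xS(y_2))\,S^2(y_1)=\sum t(x_1S(y_3))\,x_2S(y_2)S^2(y_1)
=\sum t(x_1S(y))\,x_2,$$
because $\sum S(y_2)S^2(y_1)=S(\sum S(y_1)y_2)=\eps(y)1$. Applying $f$ to
these two equations gives (i) and (ii). Part (iii) holds because
$\sum S^2(y_2)S(y_1)=S(\sum y_1S(y_2))=\eps(y)1$.

For (iv), choose $a$ with $t(a)=1$ and suppose $\ph_t(y)=0$. By (i),
$\ph_t(f\cdot y)=0$ for all $f$, which means that $\sum\ph_t(y_1)\ot y_2=0$.
By (iii), $y=\sum\ph_t(y_1)(aS^2(y_2))\,y_3=0$. \qed

\begin{theorem}[{\cite[Theorem 7.1]{cdn}}]\label{main}
For a Hopf algebra $H$ the following are equivalent.\\
(1) The coalgebra $H$ is symmetric.\\
(2) $H$ is unimodular, and some invertible $u\in H^*$ satisfies
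$S^2(h)=u^{-1}\cdot h\cdot u$ for all $h\in H$.
\end{theorem}
{\bf Proof:} For invertible $u$ we have
$f(u^{-1}\cdot h\cdot u)=(ufu^{-1})(h)$. So the condition on $S^2$ in (2) is
equivalent to
\begin{equation}\label{tw}
uf=\bar fu\qquad\mbox{for all }f\in H^*.\tag{$*$}
\end{equation}

$(1)\Rightarrow(2)$ Let $\al$ be a symmetrizing map and put $t=\al(1)\neq0$.
Since $f\cdot1=1\cdot f=f(1)1$, the element $t$ is a left and right integral.
By Lemmas \ref{integral}(i) and \ref{factor}(ii), there is $u\in H^*$ with
$$\ph_t(y)=\al(y\cdot u)\qquad\mbox{for all }y\in H.$$
Lemma \ref{integral}(ii) gives
$$\al(y\cdot uf)=\ph_t(y)f=\ph_t(y\cdot\bar f)=\al(y\cdot\bar fu).$$
Cancelling $\al$ and applying $\eps$, we obtain (\ref{tw}).

Choose $a\in H$ with $t(a)=1$, and define $v\in H^*$ by
$v(y)=\sum\al(y_1)(aS^2(y_2))$. By Lemma \ref{integral}(iii),
$$(uv)(y)=\sum u(y_1)\,\al(y_2)(aS^2(y_3))=\sum\ph_t(y_1)(aS^2(y_2))
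=\eps(y).$$
Thus $uv=\eps$, and then $\bar vu=\eps$ by (\ref{tw}). Hence $u$ is
invertible.

Finally, let $\lambda$ be any left integral. The same two lemmas give
$w\in H^*$ with $\ph_\lambda(y)=\al(y\cdot w)$ for all $y$, and $y=1$ yields
$\lambda=w(1)t$. So the left integrals form the line $kt$. The Hopf algebra
$H^{op,cop}$, with antipode $S$, also has $\al$ as a symmetrizing map, and
its left integrals are the right integrals of $H$. Hence these too form the
line $kt$, and $H$ is unimodular.

$(2)\Rightarrow(1)$ Take a non-zero left and right integral $t$, and put
$\al(y)=\ph_t(y\cdot u^{-1})$. This map is left $H^*$-linear and injective by
Lemma \ref{integral}(i) and (iv). By Lemma \ref{integral}(ii) and (\ref{tw}),
$$\al(y)f=\ph_t(y\cdot u^{-1}\bar f)=\ph_t(y\cdot fu^{-1})=\al(y\cdot f),$$
so it is right $H^*$-linear as well. \qed

The form exhibited in \cite{cdn} comes out of the same argument, which
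moreover shows that there are no others.

\begin{co}\label{allforms}
The symmetric non-degenerate balanced forms on $H$ are exactly the forms
$$B(x,y)=t((u^{-1}\cdot x)S(y)),$$
where $t$ is a non-zero left and right integral and $u$ is a unit of $H^*$
with $S^2(h)=u^{-1}\cdot h\cdot u$ for all $h$. Given $B$, one may take
$$t=B(-,1),\qquad u^{-1}(y)=\sum B(aS^2(y_2),y_1),$$
where $a$ is any element with $B(a,1)=1$.
\end{co}
{\bf Proof:} The two halves of the proof above show that the symmetrizing
maps are exactly the maps $\al(y)=\ph_t(y\cdot u^{-1})$ with $t,u$ as stated,
and that for a given $\al$ one may take $t=\al(1)$ and $u^{-1}=v$. By
(\ref{tw}) we have $\overline{u^{-1}}=u^{-1}$, so $\al(y)=\ph_t(y)u^{-1}$ by
Lemma \ref{integral}(ii). Hence $\al(y)(x)=t((u^{-1}\cdot x)S(y))$, and
Corollary \ref{forms} finishes the proof. \qed

\begin{remark}
Let $A$ be a finite dimensional Hopf algebra and $H=A^*$. A symmetrizing map
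of $H$ is an isomorphism of $(A,A)$-bimodules $A^*\ra A$. The integrals on
$H$ are the integrals in $A$, which are non-zero by \cite{ls}, and
$f\mapsto\bar f$ is the square of the antipode of $A$. So, as observed in
\cite{cdn}, Theorem \ref{main} specializes to the theorem of Oberst and
Schneider.
\end{remark}

\end{document}
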